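# Sharp rates for the nonlocal-interaction equation near attracting sets of positive reach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patacchini and Slepčev proved that the nonlocal-interaction equation with confining potential $d_M^2/\varepsilon$ converges to the equation constrained to a compact set $M$ of positive reach. Their theorem requires a $C^2$ interaction potential and well-prepared data, and gives no rate. We prove convergence for all semiconvex potentials of at most quadratic growth, without well-preparedness, and we determine the rate. It is $\varepsilon$ in their setting and for the potentials $|z|^p$ with $1<p\le2$. It is $\varepsilon\sqrt{\log(1/\varepsilon)}$ for pointy potentials and $\varepsilon^{(1+\alpha)/2}$ for general $C^{1,\alpha}$ potentials. Each of these rates is optimal for its class, including the logarithm.

## 1. Introduction

### Setting

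Let $M\subset\mathbb R^d$ be a nonempty compact set of positive reach, with distance function $d_M$. Fix $\eta\in(0,1]$ smaller than the reach, and put $R=1+\operatorname{diam}M$. We assume throughout:

**(W)** $W:\mathbb R^d\to\mathbb R$ is even, $W+\frac\lambda2|\cdot|^2$ is convex, and $|g|\le A(1+|z|)$ for all $z$ and all $g\in\partial W(z)$. Here $\lambda\ge0$ and $A\ge1$.

For semiconvex $W$, the last condition is equivalent to at most quadratic growth. On the Wasserstein space $(\mathcal P_2(\mathbb R^d),d_2)$ define
$$E_\varepsilon(\rho)=\frac12\iint W(x-y)\,d\rho(x)\,d\rho(y)+\frac1\varepsilon\int d_M^2\,d\rho .$$
Let $E_0$ equal the first term on $\mathcal P(M)$ and $+\infty$ elsewhere.

As in [PS], a *gradient flow* of $E_\varepsilon$, $\varepsilon\geq0$, is a curve of maximal slope for the local slope $|\partial E_\varepsilon|$. That is, $\rho\in AC^2([0,T];\mathcal P_2)$ has finite initial energy and
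$$E_\varepsilon(\rho(t))+\frac12\int_s^t\big(|\partial E_\varepsilon|^2(\rho)+|\rho'|^2\big)\le E_\varepsilon(\rho(s))\qquad(0\le s\le t\le T).\tag{1.1}$$

### Previous results

The best result I know for this limit is the main theorem of Patacchini and Slepčev [PS]. In addition to (W), it assumes that $W$ is $C^2$ and bounded below, that $d_2(\rho_\varepsilon(0),\rho^0)\to0$ with $\rho^0\in\mathcal P(M)$, and that $\limsup E_\varepsilon(\rho_\varepsilon(0))\le E_0(\rho^0)$. It concludes that gradient flows of $E_\varepsilon$ converge at each time to a gradient flow of $E_0$. No rate is given.

Carrillo, Slepčev and Wu [CSW] proved well-posedness of the limit equation for semiconvex $W\in C^1$. Nonsmooth potentials without a constraint are treated in [CDFLS, CLM].

For differential inclusions, the classical Moreau–Yosida argument gives the rate $\sqrt\varepsilon$. See [B] for convex sets and [ST] for prox-regular sets; Wasserstein bounds for non-interacting dynamics appear in [CTH]. For finitely many particles with smooth forces on a smooth closed manifold, order $\varepsilon$ follows from singular perturbation theory [Fen], which does not cover boundaries or corners. With diffusion the problem is different: see [ABC], and [SKC] for the sharp $L^2$ rate $\varepsilon^{1/4}$ on smooth convex domains.

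### New results

Put $K=AR$ and $\varepsilon_0=\eta/(12K)$, and define
$$\Delta_uW(z)=W(z+u)+W(z-u)-2W(z),\qquad \omega(s)=\sup_{|z|\le2R,\ |u|\le s}|\Delta_uW(z)|.$$
For $p\in[1,2]$, the following condition describes potentials that are singular only at the origin.

**(H$_p$)** On $\{0<|z|<2R\}$ the gradient $\nabla W$ exists and is locally Lipschitz, with $|\nabla W(z)|\le L|z|^{p-1}$ and $|\nabla^2W(z)|\le L|z|^{p-2}$ a.e.

Every even $C^{1,1}_{\rm loc}$ potential satisfies (H$_2$), and $|z|^p$ satisfies (H$_p$). The pointy potentials $|z|$ and $1-e^{-|z|}$ satisfy (H$_1$).

**Theorem 1.** *Assume (W). Let $\rho^0\in\mathcal P(M)$, $T>0$ and $0<\varepsilon\le\varepsilon_0$.*

*(a) Each of $E_0$ and $E_\varepsilon$ has exactly one gradient flow starting at $\rho^0$.*

*(b) Let $\rho$ be this flow for $E_0$. Let $\rho_\varepsilon$ be any gradient flow of $E_\varepsilon$, with any initial datum in $\mathcal P_2(\mathbb R^d)$. Then*
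$$\sup_{0\le t\le T}d_2(\rho_\varepsilon(t),\rho(t))\le C\big(d_2(\rho_\varepsilon(0),\rho^0)+r(\varepsilon)\big),\tag{1.2}$$
*where one may take*
$$r(\varepsilon)=\begin{cases}\varepsilon+\sqrt{\omega(\varepsilon)}&\text{always},\\ \varepsilon&\text{under (H}_p),\ 1<p\le2,\\ \varepsilon\sqrt{\log(1/\varepsilon)}&\text{under (H}_1).\end{cases}$$
*The constant $C$ depends only on $T,R,\eta,\lambda,A$, and in the last two cases also on $L,p$.*

Thus $r(\varepsilon)=\varepsilon$ for every set and potential allowed in [PS]. The first case gives $O(\sqrt\varepsilon)$ for every $W$ satisfying (W), and $O(\varepsilon^{(1+\alpha)/2})$ if also $W\in C^{1,\alpha}_{\rm loc}$.

The initial data need not approach $M$ at all.

**Corollary 2.** *Assume (W). Let $\rho_\varepsilon$ be gradient flows of $E_\varepsilon$ with $d_2(\rho_\varepsilon(0),\mu)\to0$. Suppose that $\mu$-almost every $x$ has a unique nearest point $\pi(x)\in M$. Then $\rho_\varepsilon$ converges in $d_2$, locally uniformly on $(0,T]$, to the gradient flow of $E_0$ starting at $\pi_\#\mu$.*

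For the lower bounds, let $\operatorname{err}_T(\varepsilon)$ denote the left side of (1.2) when $\rho_\varepsilon(0)=\rho^0$.

**Theorem 3.**

*(a) For all $M,W,\rho^0,T$ as in Theorem 1, either $\operatorname{err}_T(\varepsilon)=0$ for all $\varepsilon\le\varepsilon_0$, or $\liminf_{\varepsilon\to0}\operatorname{err}_T(\varepsilon)/\varepsilon>0$.*

*(b) For each $\alpha\in(0,1)$ there are a convex $M$, a potential $W\in C^{1,\alpha}_{\rm loc}$ satisfying (W), a datum $\rho^0$ and $c>0$ such that $\operatorname{err}_1(\varepsilon)\ge c\,\varepsilon^{(1+\alpha)/2}$ for all small $\varepsilon$.*

*(c) There are a convex $M$, a datum $\rho^0$ and constants $A,L,c>0$ with the following property. For every small $\varepsilon$, some convex $W$ satisfying (W) and (H$_1$) with these constants has $\operatorname{err}_2(\varepsilon)\ge c\,\varepsilon\sqrt{\log(1/\varepsilon)}$.*

By (b) with $\alpha$ small, the exponent $1/2$ for general semiconvex potentials cannot be raised. In (c) the potential depends on $\varepsilon$, so (1.2) is optimal over the class (H$_1$). I do not decide whether the logarithm occurs for the particular potential $|z|$.

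Like the theorem of [PS], Theorem 1(b) and Corollary 2 concern given flows of $E_\varepsilon$. We prove existence of these flows only for data supported within distance $\eta/4$ of $M$.

### Method

We lift the flows to a space of random variables, which is a standard device. The term that limits the classical argument to $\sqrt\varepsilon$ is then a time derivative plus a term involving only interaction forces. The latter is absorbed using an inequality of Baillon–Haddad type [BH] and, under (H$_p$), a dissipation estimate for pairs of particles. The idea that gradient structure can raise order $1/2$ to order $1$ comes from work on the implicit Euler scheme [Ru, NSV].

In Sections 2–4, $C$ and $c$ are positive constants with the dependence stated in Theorem 1.

## 2. Lagrangian formulation

### Geometry

Fix a Borel nearest-point map $\pi:\mathbb R^d\to M$ and put $n(x)=x-\pi(x)$. For $x\in M$, let $\operatorname{Tan}(x)$ be the tangent cone and $\operatorname{Nor}(x)$ its polar cone. We use the following facts from [Fed, Theorem 4.8]. The cone $\operatorname{Tan}(x)$ is closed and convex. For $v\in\operatorname{Tan}(x)$ we have $d_M(x+sv)=o(s)$ as $s\downarrow0$. Finally,
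$$v\cdot(y-x)\le\frac{|v|}{2\eta}|y-x|^2\qquad(x,y\in M,\ v\in\operatorname{Nor}(x)).\tag{2.1}$$

Conversely, any bound $v\cdot(y-x)\le C|y-x|^2$ for all $y\in M$ implies $v\in\operatorname{Nor}(x)$. Hence $\operatorname{Nor}$ has closed graph, and the projections onto the two cones are Borel in $(x,v)$. For every $x\in\mathbb R^d$, minimality of $\pi(x)$ gives
$$n(x)\cdot(y-\pi(x))\le\tfrac12|y-\pi(x)|^2\qquad(y\in M),\tag{2.2}$$
so $n(x)\in\operatorname{Nor}(\pi(x))$.

**Lemma 4.** *If $x\in\mathbb R^d$ and $d_M(y)\le\eta/2$, then*
$$|\pi(x)-\pi(y)|\le4|x-y|,\tag{2.3}$$
$$(n(x)-n(y))\cdot(x-y)\ge-C\,(d_M(x)+d_M(y))\min\{|x-y|^2,1\},\tag{2.4}$$
$$d_M^2(x)\ge d_M^2(y)+2n(y)\cdot(x-y)-8|x-y|^2.\tag{2.5}$$

*Proof.* Put $q=\pi(x)-\pi(y)$, so that $x-y=q+n(x)-n(y)$. By (2.2), $n(x)\cdot q\ge-|q|^2/2$. By (2.1), $n(y)\cdot q\le|q|^2/4$. Thus $(x-y)\cdot q\ge|q|^2/4$, which gives (2.3).

The left side of (2.4) is at least $(n(x)-n(y))\cdot q\ge-(d_M(x)+d_M(y))|q|^2/(2\eta)$. Now use (2.3) and $|q|\le R$.

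Finally, $|n(x)|^2\ge|n(y)|^2+2n(y)\cdot(x-y-q)$, which gives (2.5). ∎

### The lifted energy

Let $(\Omega,\mathbb P)$ be a standard Borel probability space and $H=L^2(\Omega;\mathbb R^d)$, with norm $\|\cdot\|$. Write $[X](a,a')=X(a)-X(a')$, and let $\iint$ denote integration against $\mathbb P\otimes\mathbb P$. The functional
$$F(X)=\tfrac12\iint W([X])$$
is semiconvex and locally Lipschitz on $H$.

The subdifferential rules for continuous convex integral functionals and for composition with a bounded linear map [BC, Chapter 16] show that $G\in\partial F(X)$ if and only if
$$G(a)=\int g(a,a')\,d\mathbb P(a'),\qquad g\in\partial W([X])\ \text{a.e.},\qquad g(a,a')=-g(a',a).\tag{2.6}$$
The kernel $g$ can be antisymmetrized because $W$ is even and $\partial W$ has convex values. For such $G$ and all $V,Z\in H$,
$$\langle G,V\rangle=\tfrac12\iint g\cdot[V],\qquad F(Z)\ge F(X)+\langle G,Z-X\rangle-\tfrac\lambda2\|Z-X\|^2.\tag{2.7}$$
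Moreover, (W) gives
$$|G|\le K\big(1+d_M(X)+\mathbb E\,d_M(X)\big)\quad\text{a.s.}\tag{2.8}$$

Call $X\in H^1(0,T;H)$ an *$\varepsilon$-solution* if, for a.e. $t$,
$$X'=-G-\xi,\qquad G\in\partial F(X),\qquad\begin{cases}\xi=2n(X)/\varepsilon&\text{if }\varepsilon>0,\\ X\in M,\ \xi\in\operatorname{Nor}(X)\ \text{a.s.}&\text{if }\varepsilon=0.\end{cases}\tag{2.9}$$
We use representatives for which almost every path $t\mapsto X_t(a)$ is absolutely continuous.

By (2.6), solutions remain solutions when pulled back by a measure-preserving map. By the gluing lemma, any two solutions can therefore be placed on one probability space with optimally coupled initial data.

For any $X\in H^1(0,T;H)$ and a.e. $t$, we have the chain rules
$$\frac d{dt}F(X)=\langle G,X'\rangle\ \text{ for all }G\in\partial F(X),\qquad\frac d{dt}\|d_M(X)\|^2=2\langle n(X),X'\rangle.\tag{2.10}$$
Indeed, both functions of time are absolutely continuous. At a time $t$ of differentiability, (2.7) touches the first from below, and $s\mapsto\|X_s-\pi(X_t)\|^2$ touches the second from above.

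If $X$ takes values in $M$, then $\pm X'\in\operatorname{Tan}(X)$, so $X'$ is orthogonal to $\operatorname{Nor}(X)$ almost everywhere. For a $0$-solution this gives $|\xi|,|X'|\le|G|\le K$. It also shows that $X'$ is the projection of $-G$ onto $\operatorname{Tan}(X)$. For $W\in C^1$, this is the projected equation of [CSW, PS].

**Lemma 5.** *Let $\varepsilon\ge0$. Every gradient flow of $E_\varepsilon$ is the curve of laws of an $\varepsilon$-solution. Conversely, the laws of an $\varepsilon$-solution with $d_M(X)\le\eta/2$ form a gradient flow of $E_\varepsilon$.*

*Proof.* Let $\rho$ be a gradient flow. The superposition principle [AGS, Theorems 8.2.1 and 8.3.1] gives a space $\Omega$ and $X\in H^1(0,T;H)$ with $X_t\sim\rho(t)$ and $\|X_t'\|=|\rho'|(t)$ a.e. Fix $t$ with $\sigma:=|\partial E_\varepsilon|(\rho(t))<\infty$. We claim that there are $G$ and $\xi$, satisfying the side conditions in (2.9), with $\|G+\xi\|\le\sigma$.

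Suppose $\varepsilon>0$, and set $\xi=2n(X)/\varepsilon$. Test the slope with the law of $X+sV$, using $d_M(X+sV)\le|n(X)+sV|$. This gives
$$F'(X;V)+\langle\xi,V\rangle+\sigma\|V\|\ge0\qquad(V\in H).$$
The left side is convex in $V$ and minimal at $V=0$. The subdifferential sum rule gives the claim.

Suppose $\varepsilon=0$, and let $\mathcal C=\{V\in H:V\in\operatorname{Tan}(X)\text{ a.s.}\}$. For $V\in\mathcal C$, dominated convergence gives $\pi(X+sV)=X+sV+o(s)$ in $H$. Hence $F'(X;V)+\sigma\|V\|\ge0$ on $\mathcal C$. The sum rule gives $G\in\partial F(X)$ and $\xi$ in the polar cone of $\mathcal C$ with $\|G+\xi\|\le\sigma$. Testing $\xi$ against its pointwise projection onto $\operatorname{Tan}(X)$ shows that $\xi\in\operatorname{Nor}(X)$ a.s. This proves the claim.

By (1.1) and the chain rules, for a.e. $t$,
$$-\langle G+\xi,X'\rangle=-\frac d{dt}E_\varepsilon(\rho)\ge\tfrac12\|G+\xi\|^2+\tfrac12\|X'\|^2.$$
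Thus $X'=-G-\xi$.

For the converse, let $\rho(t)$ be the law of $X_t$, and fix a time at which (2.9) holds. Given $\nu$ of finite energy, enlarge $\Omega$ so that some $Z\sim\nu$ is optimally coupled with $X_t$. By (2.7), together with (2.5) or (2.1),
$$E_\varepsilon(\nu)\ge E_\varepsilon(\rho(t))-\|X_t'\|\,d_2(\nu,\rho(t))-C_\varepsilon\,d_2^2(\nu,\rho(t)).$$
So $|\partial E_\varepsilon|(\rho)\le\|X'\|$. Also $|\rho'|\le\|X'\|$, and $\|X'\|^2=-\frac d{dt}E_\varepsilon(\rho)\le|\partial E_\varepsilon|(\rho)\,|\rho'|$ a.e. Hence $|\partial E_\varepsilon|(\rho)=|\rho'|=\|X'\|$ a.e., and (1.1) holds. ∎

## 3. Confinement and stability

**Lemma 6.** *Let $0<\varepsilon\le\varepsilon_0$. For an $\varepsilon$-solution $X$, the distance $D_t=d_M(X_t)$ satisfies*
$$D_t\le e^{-t/\varepsilon}D_0+K(2+\mathbb ED_0)\,\varepsilon\quad\text{a.s.}\tag{3.1}$$
*In particular, if $X_0\in M$ a.s., then*
$$d_M(X)\le2K\varepsilon\le\eta/6,\qquad|\xi|\le4K,\qquad|G|\le2K,\qquad|[X]|\le R.\tag{3.2}$$
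*For every $X_0$ with $D_0\le\eta/4$ a.s., there is an $\varepsilon$-solution starting at $X_0$ with $D_t\le\eta/4$ for all $t$.*

*Proof.* Along almost every path, $(D^2)'=2n(X)\cdot X'$ a.e., as in (2.10). Also $D'=0$ a.e. on $\{D=0\}$. Hence
$$D'\le-2D/\varepsilon+|G|\le-2D/\varepsilon+K(1+D+\mathbb ED).\tag{3.3}$$
Taking expectations gives $(\mathbb ED)'\le-\mathbb ED/\varepsilon+K$, so $\mathbb ED_t\le\mathbb ED_0+1$. Inserting this in (3.3) gives (3.1), and (3.2) follows.

For existence, replace $n$ by $\chi(d_M)n$, where $\chi$ is Lipschitz, equals $1$ on $[0,\eta/3]$, and vanishes on $[\eta/2,\infty)$. This field is globally Lipschitz by (2.3). The modified equation is a Lipschitz perturbation of an everywhere defined maximal monotone operator on $H$, so it has a Lipschitz solution [B, Chapter III].

For this solution, (3.3) holds wherever $D\le\eta/3$. As long as $\mathbb ED\le1$, its right side is negative for $D\in[\eta/4,\eta/3]$, so $D\le\eta/4$ a.s. By continuity of $\mathbb ED$, this persists on $[0,T]$. The cutoff is therefore never active. ∎

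**Lemma 7.** *Let $0\le\varepsilon\le\varepsilon_0$, and let $X,\bar X$ be $\varepsilon$-solutions with $\bar X_0\in M$ a.s. Then*
$$\sup_{t\le T}\|X_t-\bar X_t\|\le C\|X_0-\bar X_0\|.$$

*Proof.* Put $Y=X-\bar X$ and $\delta=\|Y_0\|$. For $\varepsilon=0$, (2.1), (2.7) and $|\xi|,|\bar\xi|\le K$ give $\frac12\frac d{dt}\|Y\|^2\le(\lambda+K/\eta)\|Y\|^2$.

Let $\varepsilon>0$, and note that $D_0=d_M(X_0)\le|Y_0|$. If $\delta\ge1$, then (3.1) gives $\|Y_t\|\le\|D_t\|+R\le C\delta$. If $\delta\le1$, then (2.4), (2.7) and (3.1) give
$$\frac12\frac d{dt}\|Y\|^2\le\lambda\|Y\|^2+\frac C\varepsilon\,\mathbb E\Big[(e^{-t/\varepsilon}D_0+\varepsilon)\min\{|Y|^2,1\}\Big].$$
Since $D_0\min\{|Y|^2,1\}\le D_0|Y|\le D_0^2+|Y|^2$, the right side is at most
$$C(1+\varepsilon^{-1}e^{-t/\varepsilon})(\|Y\|^2+\delta^2).$$
The coefficient has time integral at most $C(T+1)$, so Grönwall's lemma applies. ∎

## 4. The error estimate

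**Lemma 8.** *Let $g\in\partial W(z)$, $\bar g\in\partial W(\bar z)$ and $\gamma=g-\bar g$. For every $u\in\mathbb R^d$,*
$$\gamma\cdot u-\gamma\cdot(z-\bar z)\le\Delta_uW(z)+2\lambda\big(|u|^2+|z-\bar z|^2\big).\tag{4.1}$$
*If (H$_p$) holds and $|z|,|\bar z|\le R$, then*
$$\gamma\cdot(z-\bar z)\ge c\max\{|z|,|\bar z|\}^{2-p}|\gamma|^2-2\lambda|z-\bar z|^2.\tag{4.2}$$

*Proof.* To obtain (4.1), add the three inequalities
$$\begin{aligned}W(z+u)&\ge W(z)+g\cdot u-\tfrac\lambda2|u|^2,\\ W(\bar z)&\ge W(z)+g\cdot(\bar z-z)-\tfrac\lambda2|z-\bar z|^2,\\ W(z-u)&\ge W(\bar z)+\bar g\cdot(z-\bar z-u)-\tfrac\lambda2|z-\bar z-u|^2.\end{aligned}$$

Under (H$_p$) we have $|W(z)-W(0)|\le L|z|^p$. So subgradients at $0$ vanish if $p>1$ and have norm at most $L$ if $p=1$.

By symmetry assume $|z|\ge|\bar z|$. The case $z=0$ is then trivial. Otherwise $|\gamma|\le2L|z|^{p-1}$. Take $u=\theta|z|^{2-p}\gamma$ with $\theta=1/(4L+4\lambda R)$. Then $|u|\le|z|/2$, and the Hessian bound gives
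$$\Delta_uW(z)+2\lambda|u|^2\le2(L+\lambda R)|z|^{p-2}|u|^2=\tfrac\theta2|z|^{2-p}|\gamma|^2.$$
Now (4.1) yields (4.2). ∎

The next lemma expresses that a large difference between the forces on two nearby particles must bring them closer.

**Lemma 9 (pair dissipation).** *Assume (H$_p$) and $0<\varepsilon'\le\varepsilon\le\varepsilon_0$. Let $X$ be an $\varepsilon'$-solution with $X_0\in M$ a.s. Put $z=[X]$, $b=[G]$ and $w(s)=s^{2-p}+\varepsilon^2$. Then, for almost every pair $(a,a')$,*
$$\int_0^T\frac{|b|^2}{w(|z|)}\,dt\le\begin{cases}C&\text{if }p>1,\\ C\log(1/\varepsilon)&\text{if }p=1.\end{cases}$$

*Proof.* By (2.6),
$$b(a,a')=\int\big(g(a,a'')-g(a',a'')\big)\,d\mathbb P(a'').$$
The two subgradients in the integrand are taken at points whose difference is $z(a,a')$. One of these points therefore has norm at least $|z(a,a')|/2$. By (4.2) and Jensen's inequality,
$$b\cdot z\ge c|z|^{2-p}|b|^2-2\lambda|z|^2.$$
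By (2.4) and (3.2), $[\xi]\cdot z\ge-C|z|^2$. Since $z'=-b-[\xi]$, we get
$$\frac d{dt}\frac{|z|^p}p\le-c|b|^2+C|z|^p\tag{4.3}$$
at a.e. time where $z\ne0$. At a.e. time where $z=0$, we have $z'=0$ and $[\xi]=0$, hence $b=0$. So (4.3) holds there too.

Divide (4.3) by $w(|z|)$ and integrate in time:
$$c\int_0^T\frac{|b|^2}{w(|z|)}\,dt\le\int_0^R\frac{s^{p-1}}{s^{2-p}+\varepsilon^2}\,ds+CTR^{2p-2}.$$
The integral on the right is at most $R^{2p-2}/(2p-2)$ if $p>1$. It equals $\log(1+R/\varepsilon^2)$ if $p=1$. ∎

**Proposition 10.** *Let $0<\bar\varepsilon\le\varepsilon\le\varepsilon_0$. Let $X$ be an $\varepsilon$-solution and $\bar X$ an $\bar\varepsilon$-solution, with $X_0=\bar X_0\in M$ a.s. Then, in each case of Theorem 1,*
$$\sup_{t\le T}\|X_t-\bar X_t\|\le C\,r(\varepsilon).$$

*Proof.* Bars denote quantities belonging to $\bar X$. Put $h=\varepsilon/2$, $\bar h=\bar\varepsilon/2$, $k=h-\bar h$, and
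$$Y=X-\bar X=\pi(X)-\pi(\bar X)+h\xi-\bar h\bar\xi.$$

*Step 1: the constraint forces.* By (2.1), (2.3) and (3.2),
$$(\xi-\bar\xi)\cdot(\pi(X)-\pi(\bar X))\ge-C|Y|^2.$$
We also have the identity
$$2(\xi-\bar\xi)\cdot(h\xi-\bar h\bar\xi)=(h+\bar h)|\xi-\bar\xi|^2+k(|\xi|^2-|\bar\xi|^2).$$
Consequently
$$\frac d{dt}\|Y\|^2\le C\|Y\|^2-2\langle G-\bar G,Y\rangle-k\big(\|\xi\|^2-\|\bar\xi\|^2\big).\tag{4.4}$$

*Step 2: a corrected distance.* Let $\Phi=F(X)-\varepsilon^{-1}\|d_M(X)\|^2$, the energy with the sign of the penalty reversed. By (2.9) and (2.10),
$$\Phi'=\langle G-\xi,-G-\xi\rangle=\|\xi\|^2-\|G\|^2.$$
The same holds for $\bar\Phi$. Write $z=[X]$, $b=[G]$ and $\gamma=g-\bar g$. Using (2.7), inequality (4.4) becomes
$$\frac d{dt}\Big(\|Y\|^2+k(\Phi-\bar\Phi)\Big)\le C\|Y\|^2+\iint J,\qquad J=-\gamma\cdot(z-\bar z)-\frac k2\,\gamma\cdot(b+\bar b).$$
The quantity being differentiated vanishes at $t=0$. By (2.7) and (3.2), $|\Phi-\bar\Phi|\le C(\|Y\|+\varepsilon)$, so $k|\Phi-\bar\Phi|\le\frac12\|Y\|^2+C\varepsilon^2$. Therefore
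$$\|Y_t\|^2\le C\varepsilon^2+C\int_0^t\|Y\|^2+2\int_0^t\!\!\iint J.\tag{4.5}$$
Note also that $\iint|z-\bar z|^2\le2\|Y\|^2$.

*Step 3: general potentials.* Apply (4.1) with $u=-\frac k2(b+\bar b)$, which satisfies $|u|\le2K\varepsilon$. With $m=\lceil2K\rceil$,
$$\Delta_uW(z)=\sum_{|j|<m}(m-|j|)\,\Delta_{u/m}W(z+ju/m)\le m^2\omega(\varepsilon).$$
Hence $J\le C(\omega(\varepsilon)+\varepsilon^2+|z-\bar z|^2)$. Grönwall's lemma applied to (4.5) proves the first case.

*Step 4: potentials satisfying (H$_p$).* Let $w$ be as in Lemma 9. Since $\gamma$ is bounded, (4.2) gives
$$-\gamma\cdot(z-\bar z)\le-c\big(w(|z|)+w(|\bar z|)\big)|\gamma|^2+C\varepsilon^2+C|z-\bar z|^2.$$
By Young's inequality,
$$J\le C\varepsilon^2\Big(1+\frac{|b|^2}{w(|z|)}+\frac{|\bar b|^2}{w(|\bar z|)}\Big)+C|z-\bar z|^2.$$
Apply Lemma 9 to both solutions, and then Grönwall's lemma to (4.5). ∎

## 5. Proofs of Theorem 1 and Corollary 2

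*Proof of Theorem 1.* Take $(\Omega,\mathbb P)=(M,\rho^0)$, and let $X^\varepsilon$ be the $\varepsilon$-solution with $X_0^\varepsilon=\mathrm{id}$ given by Lemma 6. Since $\omega(\varepsilon)\le C\varepsilon$, Proposition 10 shows that $X^\varepsilon$ converges in $C([0,T];H)$ to some $X$, with
$$\sup_{t\le T}\|X_t^\varepsilon-X_t\|\le C\,r(\varepsilon).\tag{5.1}$$
By (3.2), $X$ takes values in $M$.

Every sequence $\varepsilon\to0$ has a subsequence along which $G^\varepsilon\rightharpoonup G$ and $\xi^\varepsilon\rightharpoonup\xi$ in $L^2(0,T;H)$. Then $X'=-G-\xi$. Maximal monotone graphs are strongly–weakly closed, so $G\in\partial F(X)$ a.e.

For each $y\in M$, (2.1) and (3.2) give
$$\xi^\varepsilon\cdot(y-\pi(X^\varepsilon))\le\frac{2K}\eta|y-\pi(X^\varepsilon)|^2.$$
This passes to the limit, because $\pi(X^\varepsilon)\to X$ strongly. Using a countable dense set of $y$, we obtain $\xi\in\operatorname{Nor}(X)$ a.e. Thus $X$ is a $0$-solution.

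By Lemma 5, the laws of $X$ and $X^\varepsilon$ are gradient flows. Any two gradient flows of the same energy starting at $\rho^0$ lift, by Lemma 5 and gluing, to solutions with equal initial values. These coincide by Lemma 7. This proves (a).

For (b), lift $\rho_\varepsilon$ to an $\varepsilon$-solution $Z$, and glue so that $\|Z_0-X_0\|=d_2(\rho_\varepsilon(0),\rho^0)$. Then
$$d_2(\rho_\varepsilon(t),\rho(t))\le\|Z_t-X_t^\varepsilon\|+\|X_t^\varepsilon-X_t\|.$$
Lemma 7 and (5.1) give (1.2). ∎

*Proof of Corollary 2.* Lift $\rho_\varepsilon$ to an $\varepsilon$-solution $X$. By (3.3), $|X'|\le2D/\varepsilon+|G|\le-D'+2|G|$. Hence
$$0\le|\pi(X_t)-X_0|-d_M(X_0)\le2\int_0^t|G|.$$
By (2.8) and (3.1), $\mathbb E|G|$ is bounded uniformly in $t$ and small $\varepsilon$.

Take $t_\varepsilon=\sqrt\varepsilon$. The laws of $(X_0,\pi(X_{t_\varepsilon}))$ are tight. Every limit point has first marginal $\mu$ and is concentrated on $\{(x,y):y\in M,\ |x-y|=d_M(x)\}$, so it equals $(\mathrm{id},\pi)_\#\mu$. Also $\|D_{t_\varepsilon}\|\to0$ by (3.1). Since $M$ is compact, it follows that $d_2(\rho_\varepsilon(t_\varepsilon),\pi_\#\mu)\to0$.

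Now apply Theorem 1 to $\rho_\varepsilon(t_\varepsilon+\cdot)$, and use that the limit flow is Lipschitz in time. ∎

## 6. Optimality: proof of Theorem 3

### Part (a)

Use the notation of Section 5. Since $\rho(t)$ is supported in $M$,
$$\|\xi_t^\varepsilon\|=\frac2\varepsilon\|d_M(X_t^\varepsilon)\|\le\frac2\varepsilon\operatorname{err}_T(\varepsilon).$$
If the right side tends to $0$ along a sequence, the limit argument of Section 5 gives $X'\in-\partial F(X)$. As $n(X)=0$, the curve $X$ is then an $\varepsilon$-solution for every $\varepsilon$. By uniqueness, $\operatorname{err}_T\equiv0$. ∎

The second alternative does occur under the hypotheses of [PS]. For $M=[-1,1]$, $W=\cos$ and $\rho^0=\frac12(\delta_{-1}+\delta_1)$, the penalized particles leave $M$ at once.

### Reduction to one particle

Let $M=-M$ be convex. Let $V$ be even and $C^1$ away from $0$, and put $W(z)=4V(z/2)$. Two particles of mass $1/2$ at $\pm z(t)\neq0$ form an $\varepsilon$-solution exactly when
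$$z'=-\nabla V(z)-2n(z)/\varepsilon,$$
or, for $\varepsilon=0$, when $z'\in-\nabla V(z)-\operatorname{Nor}(z)$. The $d_2$ distance between two such configurations $\pm z$ and $\pm\bar z$ is $\min\{|z-\bar z|,|z+\bar z|\}$.

### Part (b)

Put $\beta=(1+\alpha)/2$. Choose $\psi\in C_c^\infty(\mathbb R)$ with $\psi(s)=-s$ on $[-1,1]$. For a small $c_0>0$ define
$$\varphi(x,u)=u^{2\beta}\big(1+c_0\psi(xu^{-\beta})\big)\quad(u>0),\qquad\varphi(x,u)=0\quad(u\le0).$$
For $u>0$ we have $\varphi_x=c_0u^\beta\psi'(xu^{-\beta})$, $\varphi_u=O(u^\alpha)$, and
$$\varphi_{xx}=O(c_0),\qquad\varphi_{xu}=O(c_0)\,u^{\beta-1},\qquad\varphi_{uu}=(2\alpha\beta+O(c_0))\,u^{2\beta-2}.$$
Thus $\varphi\in C^1(\mathbb R^2)$, and $\varphi+x^2$ is convex if $c_0$ is small. For bounded $u>0$ we have $|\nabla\varphi|\le Cu^\alpha$ and $|\nabla^2\varphi|\le Cu^{\alpha-1}$, so $\varphi\in C^{1,\alpha}_{\rm loc}$.

Take $M=[-1,1]^2$, $z(0)=(0,1)$, and
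$$V(x,y)=-y^2/2+\varphi(x,y-1)+\varphi(-x,-y-1).$$
Then (W) holds, and the constrained solution is stationary. The penalized solution $(x,1+u)$ satisfies
$$x'=-c_0u^\beta\psi'(xu^{-\beta}),\qquad u'=1+u-\varphi_u-2u/\varepsilon.$$
For small $\varepsilon$ and $0\le u\le\varepsilon$, the term $1+u-\varphi_u$ lies in $[1/2,2]$. Therefore
$$\tfrac\varepsilon4(1-e^{-2t/\varepsilon})\le u(t)\le\varepsilon(1-e^{-2t/\varepsilon}).$$
In particular, $u(s)\le4u(t)$ for $s\le t$. If $4c_0\|\psi'\|_\infty\le1$, it follows that $|x(t)|\le u(t)^\beta$ for $t\le1$. Hence $x'=c_0u^\beta$ on $(0,1]$, and $x(1)\ge c\,\varepsilon^\beta$. ∎

### Part (c)

We make two particles approach each other along a slightly oscillating path. Each of about $\kappa^{-2}$ length scales adds an error of order $\kappa\varepsilon$, and we can take $\kappa^{-2}\asymp\log(1/\varepsilon)$.

We first fix a small $c_0\in(0,1/2]$, then a small $\sigma>0$, and finally take $\kappa\le\sigma$ small. The constants $C$ and those in $O(\cdot)$ are independent of these three parameters. Put
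$$q=1+\kappa^2,\qquad S=\sigma/\kappa^2,\qquad r_0=e^{-S}.$$

*Step 1: the potential.* Write $z=(x,y)\in\mathbb R^2\times\mathbb R$. Let $M=\{|x|\le2,\ y=0\}$ and $z(0)=(1,0,0)$. Let $\nu(z)=(|x|^2+x_1y+y^2)^{1/2}$, a Hilbert norm. For $x_1>0$ set
$$s=-\log x_1,\qquad\theta=\frac{x_2}{\kappa x_1},\qquad\zeta=\frac y{\kappa x_1}.$$
Fix $\chi_0\in C_c^\infty((-2,2)^2)$ equal to $1$ on $[-1,1]^2$. Fix a smooth $\chi_1$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
$$U(z)=\kappa^2x_1\,\chi_0(\theta,\zeta)\,\chi_1(s-S)\,\theta\,\big(-\cos s+2\zeta(\cos s+\sin s)\big)$$
for $x_1>0$, and $U=0$ otherwise. This function is smooth. Set
$$V(z)=\nu(z)^q/q+c_0\big(U(z)+U(-z)\big).$$

Each $x_1$-derivative of $U$ costs a factor $O(1/x_1)$, and each other derivative costs $O(1/(\kappa x_1))$. Thus
$$|\nabla U|\le C\kappa,\qquad|\nabla^2U[v,v]|\le\frac C{x_1}(\kappa^2v_1^2+v_2^2+v_3^2),\qquad|\nabla^3U|\le\frac C{\kappa x_1^2}.$$
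On the support of $U$ we have $|x_2|,|y|\le2\kappa x_1$ and $\nu^{q-1}\ge1/C$. There,
$$\nabla^2(\nu^q/q)[v,v]\ge\frac{\nu^{q-2}}C\big(\operatorname{dist}(v,\mathbb Rz)^2+\kappa^2|v|^2\big)\ge\frac1{Cx_1}(\kappa^2v_1^2+v_2^2+v_3^2).$$
So for a small absolute $c_0$, we have $\nabla^2V\ge0$ away from the origin. Since $V$ is continuous on $\mathbb R^3$, it is convex. The same bounds give (W) and (H$_1$) with absolute constants.

*Step 2: the constrained path.* Put $V_0(x)=V(x,0)$ and $f(x)=\partial_yV(x,0)$. For $|\theta|\le1$ and $0\le s\le S$,
$$V_0=\frac{|x|^q}q-c_0\kappa x_2\cos s,\qquad f=\frac12|x|^{q-2}x_1+2c_0\frac{x_2}{x_1}(\cos s+\sin s).$$
With $m=e^{-\kappa^2s}=1+O(\sigma)$, differentiation gives
$$\partial_1V_0=m+O(\kappa^2),\qquad\partial_2V_0=\kappa\big(m\theta-c_0\cos s+O(\kappa^2)\big).$$
The constrained path solves $x'=-\nabla V_0(x)$. Along it,
$$\frac{ds}{dt}=\frac{1+O(\sigma)}{x_1},\qquad\frac{d\theta}{ds}=c_0e^{\kappa^2s}\cos s+O(\kappa^2).$$
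Hence $\theta=c_0e^{\kappa^2s}\sin s+O(\kappa^2S)=c_0\sin s+O(\sigma)$. For small $\sigma$, the path therefore stays in $\{|\theta|<1\}$ until it reaches $s=S$. This happens at a time $t_*\le2$, and $\int_0^{t_*}dt/x_1\le2S$.

*Step 3: the first-order error.* Define $v(t)\in\mathbb R^2$ by
$$v'=-\nabla^2V_0(x)\,v+f(x)\nabla f(x),\qquad v(0)=0.$$
Along the path, the formulas of Step 2 give
$$x_1\partial_{11}V_0=O(\kappa^2),\qquad x_1\partial_{12}V_0=-\kappa(2c_0\sin s+O(\sigma)),\qquad x_1\partial_{22}V_0=1+O(\sigma).$$
They also give $f=\frac12+O(\sigma)$ and
$$x_1\partial_1f=-\kappa(4c_0^2\sin s\cos s+O(\sigma)),\qquad x_1\partial_2f=2c_0(\cos s+\sin s)+O(\sigma).$$
Writing $\mathcal R=\sigma+\sigma|v_2|+\kappa|v_1|$, we obtain
$$\begin{aligned}\frac{dv_1}{ds}&=\kappa\big(2c_0v_2\sin s-2c_0^2\sin s\cos s+O(\mathcal R)\big),\\ \frac{dv_2}{ds}&=-v_2+c_0(\cos s+\sin s)+O(\mathcal R).\end{aligned}$$

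As long as $\kappa|v_1|\le1$, the second equation gives $v_2=O(1)$. The first then gives $\kappa|v_1|=O(\kappa^2S)=O(\sigma)$. For small $\sigma$, these bounds therefore hold on all of $[0,S]$, and $\mathcal R=O(\sigma)$.

The second equation now gives $v_2=c_0\sin s+O(\sigma)$. Integrating the first,
$$v_1(t_*)=\kappa\big(c_0^2S+O(\sigma S+1)\big)\ge\frac{c_0^2\sigma}{2\kappa},\tag{6.1}$$
provided $\sigma$ is small compared with $c_0^2$ and $\kappa$ is small. Fix such a $\sigma$.

*Step 4: the nonlinear remainder.* Put $h=\varepsilon/2$. While $|x_\varepsilon|<2$, the penalized path $(x_\varepsilon,y)$ solves
$$x_\varepsilon'=-\nabla_xV(x_\varepsilon,y),\qquad y'=-\ell-y/h,\qquad\ell:=\partial_yV(x_\varepsilon,y).$$
Take $\kappa$ so small that $r_0\le\kappa$. Work on the largest initial subinterval of $[0,t_*]$ on which $|(x_\varepsilon-x,y)|\le r_0/2$. On the segment joining the two paths at time $t$,
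$$|\nabla V|\le C,\qquad|\nabla^2V|\le C/x_1(t),\qquad|\nabla^3V|\le Cr_0^{-3}.$$

It follows that $|y|\le Ch$ and $|x_\varepsilon'|+|y'|\le C$, so $|\ell'|\le C/r_0$. The Grönwall factor $\exp(C\int_0^{t_*}dt/x_1)$ is at most $r_0^{-C}$. Hence $|x_\varepsilon-x|\le Chr_0^{-C}$.

From $(y+h\ell)'=-(y+h\ell)/h+h\ell'$ we then get
$$y=-hf(x)+O\big(he^{-t/h}+h^2r_0^{-C}\big).$$
By Taylor's formula, the remainder $\varrho=x_\varepsilon-x-hv$ satisfies
$$|\varrho'|\le C|\varrho|/x_1+C\big(he^{-t/h}+h^2\big)r_0^{-C},\qquad\varrho(0)=0.$$
So there is an absolute constant $B\ge2$ such that
$$|(x_\varepsilon-x,y)|\le Chr_0^{-B},\qquad|x_\varepsilon-x-hv|\le Ch^2r_0^{-B}.\tag{6.2}$$

Given a small $\varepsilon$, choose $\kappa$ so that $r_0^{-B}=\varepsilon^{-1/2}$, that is,
$$\kappa^{-2}=\frac{\log(1/\varepsilon)}{2B\sigma}.$$
The first bound in (6.2) is then $O(\sqrt\varepsilon)=o(r_0)$, so the subinterval is all of $[0,t_*]$. By (6.1) and (6.2),
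$$\operatorname{err}_2(\varepsilon)\ge|x_\varepsilon(t_*)-x(t_*)|\ge\frac{c_0^2\sigma\,\varepsilon}{4\kappa}-C\varepsilon^{3/2}\ge c\,\varepsilon\sqrt{\log(1/\varepsilon)}.$$
This completes the proof. ∎

## References

- [ABC] L. Alasio, M. Bruna, J. A. Carrillo, *The role of a strong confining potential in a nonlinear Fokker–Planck equation*, Nonlinear Anal. 193 (2020).
- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [B] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
- [BC] H. H. Bauschke, P. L. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, 2nd ed., Springer, 2017.
- [BH] J.-B. Baillon, G. Haddad, *Quelques propriétés des opérateurs angle-bornés et n-cycliquement monotones*, Israel J. Math. 26 (1977).
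- [CDFLS] J. A. Carrillo, M. Di Francesco, A. Figalli, T. Laurent, D. Slepčev, *Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations*, Duke Math. J. 156 (2011).
- [CLM] J. A. Carrillo, S. Lisini, E. Mainini, *Gradient flows for non-smooth interaction potentials*, arXiv:1206.4453.
- [CSW] J. A. Carrillo, D. Slepčev, L. Wu, *Nonlocal-interaction equations on uniformly prox-regular sets*, arXiv:1405.1111.
- [CTH] S. P. Chhatoi, A. Tanwani, D. Henrion, *Evolution of measures in nonsmooth dynamical systems: formalisms and computation*, arXiv:2405.09189.
- [Fed] H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959).
- [Fen] N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations 31 (1979).
- [NSV] R. H. Nochetto, G. Savaré, C. Verdi, *A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations*, Comm. Pure Appl. Math. 53 (2000).
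- [PS] F. S. Patacchini, D. Slepčev, *The nonlocal-interaction equation near attracting manifolds*, arXiv:2106.01823.
- [Ru] J. Rulla, *Error analysis for implicit approximations to solutions to Cauchy problems*, SIAM J. Numer. Anal. 33 (1996).
- [SKC] G. Seo, Y. Kim, B. Choi, *Soft-confinement approximation of no-flux McKean–Vlasov dynamics*, arXiv:2611.05431.
- [ST] M. Sene, L. Thibault, *Regularization of dynamical systems associated with prox-regular moving sets*, J. Nonlinear Convex Anal. 15 (2014).
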